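# Mapping densities along nonlinear hyperbolic orbits in a noisy state space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a hyperbolic periodic point, the linearized Fokker–Planck operator turns a Gaussian density into a straight tube along the unstable directions. We treat the full nonlinear map, in any dimension, with anisotropic and state-dependent Gaussian noise of strength $D$. Along every orbit of a hyperbolic set, every normalized local density converges exponentially fast to a ground state concentrated on the curved unstable manifold, or on the stable manifold under the adjoint evolution. We expand these ground states pointwise to all orders in $D$, with relative errors independent of the orbit and of its period. For a mixing, locally maximal hyperbolic set, the local ground states and eigenvalues determine the global escape rate and the global long-time density, the latter in $L^1$, up to $O(e^{-c/D})$.

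## 1. Motivation and outline

Long-time averages in a chaotic system can be computed from a skeleton of unstable periodic orbits. Noise blurs this skeleton. Lippolis and Cvitanović [1,2] therefore proposed to replace each periodic point by a *neighborhood*, defined through the ground states of local Fokker–Planck operators.

Lippolis [3] carried the idea to saddles. For the linearized map with isotropic noise, he found that Gaussians align with the unstable direction forward in time and with the stable one backward in time, and he intersected the two resulting tubes. Heninger, Lippolis and Cvitanović [4] computed the widths of the linearized tubes in any dimension and for a general diffusion tensor. They also proposed to write the global stationary density as a superposition of neighborhoods, with coefficients fitted numerically (see also [5]). These works give no bound on the error of linearization. A useful bound must be uniform in the period, since the relevant periods grow as the noise weakens.

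Other approaches retain the nonlinearity but give different information. Weak-noise series for traces and eigenvalues were derived for one-dimensional maps in [6,7]. Nonequilibrium potentials [8] give densities to exponential order. Stochastic stability theorems identify the weak zero-noise limits on attractors [9] and on saddle sets [10], and give spectral stability in spaces of distributions [11]. Such weak statements do not resolve a density on the scale of the noise.

Here we determine the nonlinear ground states pointwise. In sect. 2 we show that hyperbolicity makes the action of a path convex, uniformly in the length of the path. In sect. 3 we add noise and expand the $n$-step kernel to all orders, for all $n$ at once (Theorem 1). This leads to the main result, Theorem 2, which gives the forward and backward ground states and the rate at which densities approach them. In sect. 4 we prove a superposition formula for the global density, with specified weights and an exponentially small error (Theorem 3).

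Several ideas are borrowed. Pinning coordinates are due to Rugh [12], and the link between hyperbolicity and a gap in the Hessian of an action appears in [13]. Dimension-free asymptotics of convex Laplace integrals go back to Helffer and Sjöstrand [14,15]. The coupling in Lemma 6 is of the kind used by Funaki and Spohn [16].

## 2. Deterministic evolution

A simple example shows what linearization misses. The map
$$f(p,q)=(\Lambda_s p+q^2,\ \Lambda_u q),\qquad 0<|\Lambda_s|<1<|\Lambda_u|,$$
collapses densities onto the parabola $p=q^2/(\Lambda_u^2-\Lambda_s)$. A straight tube of width $\sqrt D$ around the $q$-axis loses this parabola once $|q|\gg D^{1/4}$.

In general, let $f$ be a $C^\infty$ diffeomorphism of an open subset of $\mathbb R^d$ onto its image. Write $x_k=f^k(x)$, let $M^k(x)$ be the Jacobian matrix of $f^k$, and put $M=M^1$. Let $\Omega$ be a compact invariant hyperbolic set. Thus there is an invariant splitting $\mathbb R^d=E^s_x\oplus E^u_x$ over $\Omega$, and a number $\theta<1$, with
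$$\|M^k|_{E^s}\|+\|M^{-k}|_{E^u}\|\le C\theta^k,\qquad k\ge0.$$
A single hyperbolic cycle is allowed. Fix also a smooth field $\Delta(w)$ of symmetric positive definite matrices, which will be the diffusion tensor.

Let $B_x$ and $B'_x$ be the closed balls about $x\in\Omega$ with small radii $r$ and $r'\ll r$. We will decrease $r'$, and move $\theta$ closer to 1, finitely many times. Constants $C,c>0$ and $O(\cdot)$ terms may depend on $f,\Delta,\Omega$, the radii, and the order of an expansion or derivative. **They never depend on the orbit, its length $n$, the endpoints of a path, or $D$.**

We use standard facts from [17]. The splitting is Hölder continuous. The local unstable manifold $W^u_x$ is a smooth graph over $E^u_x$, and $|y_{-k}-x_{-k}|\le C\theta^k|y-x|$ for $y\in W^u_x$. The same holds for $W^s_x$ with time reversed.

Call $B_{x_0}\times\dots\times B_{x_n}$ a *corridor*. The action of a path in it is
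$$S(w)=\sum_{k=0}^{n-1}s(w_k,w_{k+1}),\qquad s(w,w')=\tfrac12\,(w'-f(w))\cdot\Delta(w)^{-1}(w'-f(w)).\tag{1}$$
It vanishes exactly on deterministic orbits. We first consider variations that preserve the pinning coordinates, namely the initial stable and the final unstable coordinate.

**Lemma 1.** *There is $\kappa\in(0,1)$ such that, for small $r$ and everywhere in the corridor, $\|S''\|\le1/(2\kappa)$ and*
$$z\cdot S''z\ge2\kappa\sum_k|z_k|^2\qquad\text{if } z_0\in E^u_{x_0},\ z_n\in E^s_{x_n}.\tag{2}$$

*Proof.* On the orbit itself, $z\cdot S''z=\sum_k\zeta_k\cdot\Delta(x_k)^{-1}\zeta_k$, where $\zeta_k=z_{k+1}-M(x_k)z_k$. Solve for the stable components forward and for the unstable ones backward:
$$z_k=\sum_{j<k}M^{k-j-1}(x_{j+1})\zeta_j^s-\sum_{j\ge k}M^{k-j-1}(x_{j+1})\zeta_j^u.$$
Hence $|z_k|\le C\sum_j\theta^{|k-j|}|\zeta_j|$, and Young's inequality gives $\sum|z_k|^2\le C\sum|\zeta_k|^2$. The matrix $S''$ is block tridiagonal with bounded blocks. Moving off the orbit changes each block, and therefore the operator norm, by $O(r)$. ∎

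We need a localized form of this estimate, as in [18]. For a site $j$ put $(z,z')_j=\sum_k\theta^{2|k-j|}z_k\cdot z'_k$, with norm $\|\cdot\|_j$. If $A$ is symmetric and block tridiagonal with $\kappa\le A\le1/\kappa$, then
$$(z,Az)_j\ge\tfrac\kappa2\|z\|_j^2.\tag{3}$$
Indeed, conjugation by $\mathrm{diag}(\theta^{|k-j|})$ changes $A$ by at most $2(\theta^{-1}-1)/\kappa$ in norm, which is below $\kappa/2$ for $\theta$ near 1. From (3) we get $|z_j|\le(2/\kappa)\|Az\|_j$, so
$$\|(A^{-1})_{jk}\|\le(2/\kappa)\,\theta^{|j-k|}.\tag{4}$$

**Lemma 2.** *For fixed endpoints $w_0\in B'_{x_0}$ and $w_n\in B'_{x_n}$, the action has a unique minimizer $w^*$ in the corridor, and*
$$|w_k^*-x_k|\le r/2,\qquad\|\partial w_k^*/\partial w_0\|\le C\theta^k,\qquad\|\partial w_k^*/\partial w_n\|\le C\theta^{n-k}.$$
*All higher derivatives of $w_k^*$ in the endpoints are $O(1)$.*

*Proof.* Let $H$ be the Hessian of $S$ in the interior variables $w_1,\dots,w_{n-1}$. Move the endpoints along a straight segment from $(x_0,x_n)$, and continue the critical point $w_k=x_k$ by the implicit function theorem. The endpoints enter only the equations at sites $1$ and $n-1$, so (4) gives the bounds on first derivatives. Each $w_k^*$ therefore moves by at most $Cr'\le r/2$, and the continuation never reaches the boundary. By strict convexity, the critical point is the unique minimizer.

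Each higher derivative solves $H\,\partial^m w^*=F$, where $F_k$ involves only lower derivatives at sites $k-1,k,k+1$. By (4), $H^{-1}$ is bounded in the maximum norm, and induction on $m$ finishes the proof. ∎

From now on $H$ is evaluated at $w^*$, and $S_n(w_0,w_n)=S(w^*)$. For $y\in W^u_x$ and $y\in W^s_x$ respectively, define
$$
\begin{aligned}
Q_n(y)&=\sum_{k=0}^{n-1}M^k(y_{-k})\,\Delta(y_{-k-1})\,M^k(y_{-k})^{\top},\\
Q_n^\dagger(y)&=\sum_{k=1}^{n}M^k(y)^{-1}\,\Delta(y_{k-1})\,M^k(y)^{-\top}.
\end{aligned}\tag{5}
$$
These are the forward and backward covariance sums of [3], taken along the orbit of $y$. Let $\Pi_y$ be the orthogonal projection onto the normal space of $W^u_x$ at $y$.

**Lemma 3.** *Use the corridors around $x_{-n},\dots,x_0=x$, with any starting points $w_{\rm in}\in B'_{x_{-n}}$. The limit*
$$\Phi_x(w)=\lim_{n\to\infty}\big[S_n(w_{\rm in},w)-S_n(w_{\rm in},x)\big]$$
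*exists on $B'_x$ together with all derivatives, which are $O(1)$. It does not depend on the starting points, and*
$$c\,\mathrm{dist}(w,W^u_x)^2\le\Phi_x(w)\le C\,\mathrm{dist}(w,W^u_x)^2.$$
*For $y\in W^u_x\cap B'_x$, the limit $Q(y)=\lim\Pi_yQ_n(y)\Pi_y$ exists on the normal space, and $\Phi_x''(y)=Q(y)^{-1}\Pi_y$.*

*The corridors around $x_0,\dots,x_n$ define in the same way a function $\Phi^\dagger_x$ of the initial point. It has the same properties, with $W^s_x$ and $Q_n^\dagger$.*

*Proof.* The gradient of $S_n$ in $w$ is $\partial_2s(w^*_{-1},w)$. By Lemma 2 it changes by $O(\theta^n)$ when $w_{\rm in}$ changes. For $m>n$, the minimizer from $x_{-m}$ to $w$ passes within $C\theta^n$ of $x_{-n}$, and its last $n$ steps form a minimizer. The gradients are thus uniformly Cauchy. All derivatives are bounded by Lemma 2, so they converge too.

The choice $w_{\rm in}=x_{-n}$ shows that $\Phi_x\ge0$. For $y\in W^u_x$, the choice $w_{\rm in}=y_{-n}$ shows that $\Phi_x(y)\le0$. So $\Phi_x$ and its gradient vanish on $W^u_x$.

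The number $z\cdot\partial_w^2S_n\,z$ is the minimum of the quadratic form $S''(w^*)$ over variations that start at $0$ and end at $z$. By (2), $\Phi_x''\ge2\kappa$ on $E^s_x$. Since $W^u_x$ is a graph over $E^u_x$, the two-sided bound follows after decreasing $r'$. It also follows that the kernel of $\Phi''_x(y)$ is exactly $T_yW^u_x$.

When $w^*$ is the orbit of $y$, the minimum just described is that of $\sum_k\zeta_k\cdot\Delta(y_{-k-1})^{-1}\zeta_k$ subject to $\sum_kM^k(y_{-k})\zeta_k=z$. It equals $z\cdot Q_n(y)^{-1}z$. Hence $Q_n(y)^{-1}$ decreases to $\Phi_x''(y)$, and
$$v\cdot Q_nv=\sup_z\,(2v\cdot z-z\cdot Q_n^{-1}z)\ \nearrow\ \sup_z\,(2v\cdot z-z\cdot\Phi_x''(y)z).$$
For normal $v$, this is the assertion about $Q(y)$.

For $\Phi^\dagger_x$, use variations that start at $z$ and end at $0$. Then (2) gives convexity along $E^u_x$. The constraint becomes $z=-\sum_{k=1}^nM^k(y)^{-1}\zeta_{k-1}$, where $\zeta_{k-1}$ has weight $\Delta(y_{k-1})^{-1}$, and this produces $Q_n^\dagger$. ∎

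## 3. Adding noise

Let $w_{k+1}=f(w_k)+\sqrt D\,\Delta(w_k)^{1/2}\xi_k$, with independent standard Gaussian vectors $\xi_k$ and $0<D\le D_0$, where $D_0$ is small. The Fokker–Planck kernel is
$$\mathcal L(w',w)=(2\pi D)^{-d/2}\,e^{-s(w,w')/D-a(w)},\qquad a=\tfrac12\log\det\Delta.\tag{6}$$
The *local operator* $\mathcal L_x$ has this kernel, with $w\in B_x$ and $w'\in B_{f(x)}$. It discards trajectories that leave the corridor, and involves no linearization. The kernel of $\mathcal L_{x_{n-1}}\cdots\mathcal L_{x_0}$ is
$$K_n(w_n,w_0)=(2\pi D)^{-nd/2}\int e^{-V/D}\,dw_1\cdots dw_{n-1},\qquad V=S+D\sum_{k<n}a(w_k),\tag{7}$$
integrated over the corridor.

We call the normalized integrand a *bridge*, and denote its averages by $\langle\cdot\rangle$. By Lemma 1, $\kappa\le V''\le1/\kappa$ in the interior variables. In the next two lemmas the endpoints lie in the inner balls $B'$, and $u=w-w^*$.

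**Lemma 4.** *For all $j$ and $m$, $\langle|u_j|^{2m}\rangle\le m!\,(CD)^m$, with $C$ independent of $m$. Consequently $\mathrm{Prob}(|u_j|>t)\le2e^{-ct^2/D}$.*

*Proof.* Put $q=\|u\|_j^2$, and consider the vector field $Y_k=\theta^{2|k-j|}u_k$. It points outward on the boundary of the corridor, so the divergence theorem for $q^mYe^{-V/D}$ gives
$$D^{-1}\langle q^m\,Y\cdot\nabla V\rangle\le\langle q^m\operatorname{div}Y+Y\cdot\nabla q^m\rangle\le(C+2m)\langle q^m\rangle.$$
We have $\nabla S(w)=Au$, where $A$ is the average of the interior Hessian over the segment from $w^*$ to $w$. By (3), $Y\cdot\nabla V\ge\kappa q/2-CD$. Thus $\langle q^{m+1}\rangle\le CD(m+1)\langle q^m\rangle$, which gives the moments. Summing them gives $\langle e^{cq/D}\rangle\le2$, and the tail bound follows. ∎

**Lemma 5.** *Let $F$ be a fixed smooth function of two consecutive points of the path. For every $N\ge1$,*
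$$\langle F\rangle=F(w^*)+\sum_{l=1}^{N-1}D^lF_l+O(D^N),$$
*where the $F_l$ do not depend on $D$. They and all their endpoint derivatives are $O(1)$.*

*Proof.* By Taylor's formula and Lemma 4, it suffices to treat monomials in the components of $u$. We allow their factors to lie at arbitrary sites. In this proof, the indices $i,k$ label a site together with a component.

Let $Z$ be a monomial. Let $\chi$ be a smooth cutoff in the displacement at the site of $k$, equal to 1 up to radius $r/4$ and to 0 beyond $r/2$. Integration by parts gives $\langle\chi Z\,\partial_kV\rangle=D\langle\partial_k(\chi Z)\rangle$, with no boundary term. By Lemma 4, removing $\chi$ costs $O(e^{-c/D})$.

Write $\partial_kS=(Hu)_k+T_k$. The term $T_k$ depends on three adjacent sites and vanishes to second order at $u=0$. Multiply by $(H^{-1})_{ik}$ and sum over $k$, using (4):
$$\langle u_iZ\rangle=\sum_k(H^{-1})_{ik}\,\big\langle D\,\partial_kZ-DZ\,\partial_ka-ZT_k\big\rangle+O(e^{-c/D}).\tag{8}$$

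Give the weight $2p+m$ to $D^p$ times a monomial of degree $m$. By Lemma 4 and Hölder's inequality, a term of weight at least $2N$ has average $O(D^N)$. Expand $\partial_ka$ and $T_k$ about $w^*$ until the remainders are of this size.

The first term on the right of (8) has the weight of $u_iZ$, and a degree lower by two. All other terms have larger weight. After a number of substitutions depending only on $N$, there remain only pure powers of $D$ and terms $O(D^N)$. By (4), each substitution multiplies the sum of the absolute values of the coefficients by at most a constant. The expansion is therefore uniform in $n$.

Its coefficients are sums of products of entries of $H^{-1}$ and derivatives of $s,a,F$ at $w^*$. By Lemma 2 and the identity $\partial H^{-1}=-H^{-1}(\partial H)H^{-1}$, every endpoint derivative of $H^{-1}$ has bounded absolute row sums. The same count then bounds the derivatives of the $F_l$. ∎

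**Theorem 1.** *For all $n,N\ge1$ and endpoints in the inner balls,*
$$K_n(w_n,w_0)=(2\pi D)^{-d/2}\exp\Big(-\frac{S_n}{D}+\sum_{l=0}^{N-1}D^lb_{n,l}+D^NR_{n,N}\Big).\tag{9}$$
*The functions $b_{n,l}$ of the endpoints do not depend on $D$, and $b_{n,0}=-\frac12\log\det H-\sum_{k<n}a(w_k^*)$. Both $b_{n,l}$ and $R_{n,N}$ are $O(n)$. The gradient of $R_{n,N}$ and all derivatives of positive order of $b_{n,l}$ are $O(1)$.*

Thus errors accumulate only in an overall constant factor. The dependence on the endpoints is known with relative error $O(D^N)$ for all times.

*Proof.* Put $I=\log K_n+S_n/D+\frac d2\log(2\pi D)$. By (7),
$$\partial_DI=\frac{\langle S\rangle-S_n}{D^2}-\frac{(n-1)d}{2D}.$$
Apply Lemma 5 to each of the $n$ terms of $S$. This gives
$$\partial_DI=\sum_{l=-1}^{N-2}\beta_lD^l+O(nD^{N-1}),\qquad\beta_l=O(n).$$
For fixed $n$, Laplace's method gives $I\to b_{n,0}$ as $D\to0$. Hence $\beta_{-1}=0$, and integration from $D=0$ gives (9) with the $O(n)$ bounds.

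The endpoint gradient is $\nabla I=-D^{-1}(\langle\nabla V\rangle-\nabla S_n)$. Only the first and last steps of the path contribute to $\nabla V$, and $\nabla S_n=(\nabla S)(w^*)$. Lemma 5 gives $\nabla I=\sum_{l=0}^{N-1}D^lg_l+O(D^N)$, where the $g_l$ and their derivatives are $O(1)$. Integrate along segments and compare with (9) at fixed $n$. Uniqueness of asymptotic expansions gives $\nabla b_{n,l}=g_l$, and then $\nabla R_{n,N}=O(1)$. ∎

To let $n\to\infty$ at fixed noise, we must know how fast a bridge forgets its ends. In the coordinates $z_k=w_k-x_k$, all bridges of length $n$ live on the same product of balls.

**Lemma 6.** *Take two bridges around the orbits of $x,x'\in\Omega$, with any endpoints in the full balls $B$. They can be coupled so that, almost surely, for all $j$,*
$$|z_j-z_j'|\le C\Big(\theta^j|z_0-z_0'|+\theta^{n-j}|z_n-z_n'|+\sum_k\theta^{|k-j|}|x_k-x_k'|\Big).\tag{10}$$

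*Proof.* Let $V,\tilde V$ be the two potentials. Each bridge is stationary for its diffusion $dz=-\nabla V\,dt+\sqrt{2D}\,dW$, normally reflected at the boundary of this convex domain; see [19] for the construction. Start both diffusions in their stationary laws and drive them with the same Brownian motion.

The noise cancels in $z-z'$. Reflection acts separately in each ball and cannot increase $|z_k-z_k'|$. By (3),
$$\frac{d}{dt}\|z-z'\|_j\le-\frac\kappa2\|z-z'\|_j+\sup\|\nabla V-\nabla\tilde V\|_j.$$
The supremum is bounded by the right side of (10), because $V$ couples only neighboring sites. Any weak limit of the joint law as $t\to\infty$ is the required coupling. ∎

Since $f^{\pm1}$ are Lipschitz on $\Omega$, for small $\alpha>0$ we have
$$\sum_{k\in\mathbb Z}\theta^{|k|}|x_k-x_k'|\le C|x-x'|^\alpha.\tag{11}$$
For $y\in W^u_x$, let $J(y)$ be the factor by which $M(y)$ expands volume on $T_yW^u_x$.

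**Theorem 2.** *There are positive functions $\rho_x,\rho_x^\dagger$ on $B_x$, normalized by $\rho_x(x)=\det(2\pi DQ(x))^{-1/2}$ and $\int\rho_x\rho^\dagger_x=1$, and a function $\varphi_D$ on $\Omega$, such that*
$$\mathcal L_x\rho_x=e^{\varphi_D(x)}\rho_{f(x)},\qquad\mathcal L_x^\dagger\rho^\dagger_{f(x)}=e^{\varphi_D(x)}\rho^\dagger_x.\tag{12}$$
*They have the following properties.*

*(a) Convergence. Put $\lambda_n(x)=\exp\sum_{k=0}^{n-1}\varphi_D(x_k)$. For all $n\ge1$, $w_0\in B_{x_0}$ and $w_n\in B_{x_n}$,*
$$K_n(w_n,w_0)=\lambda_n(x)\,\rho_{x_n}(w_n)\,\rho^\dagger_{x_0}(w_0)\,e^{O(\theta^n/D)}.\tag{13}$$

*(b) Shape. On $B'_x$, for every $N\ge1$,*
$$\frac{\rho_x(w)}{\rho_x(x)}=\exp\Big(-\frac{\Phi_x(w)}D+\sum_{l=0}^{N-1}D^lb_{x,l}(w)+O(D^N|w-x|)\Big),\tag{14}$$
*where $b_{x,l}(x)=0$ and all derivatives of $b_{x,l}$ are $O(1)$. The same holds for $\rho_x^\dagger$ with $\Phi_x^\dagger$. If $y\in W^u_x$, $v$ is normal to $W^u_x$ at $y$, and $y,y+v\in B_x'$, then*
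$$\rho_x(y+v)=\Big(\prod_{k\ge1}\frac{J(x_{-k})}{J(y_{-k})}\Big)\,\frac{e^{-v\cdot Q(y)^{-1}v/(2D)}}{\sqrt{\det(2\pi DQ(y))}}\;e^{O(D+|v|+|v|^3/D)}.\tag{15}$$

*(c) Eigenvalue. We have $\varphi_D=-\log J+O(D)$. Moreover $\varphi_D\to-\log J$ in a fixed Hölder norm as $D\to0$.*

*Proof.* (a) The gradient of $\log K_n$ in $w_n$ is $-D^{-1}\langle\partial_2s(w_{n-1},w_n)\rangle$. By Lemma 6, changing $w_0$ changes it by $O(\theta^n/D)$. Integration gives
$$\frac{K_n(w,w_0)\,K_n(w',w_0')}{K_n(w',w_0)\,K_n(w,w_0')}=e^{O(\theta^n/D)}.$$
For $m>n$, the function $K_m(\cdot,x_{-m})$ is a positive superposition of the functions $K_n(\cdot,w_{\rm in})$, $w_{\rm in}\in B_{x_{-n}}$. Hence the limit
$$\frac{\rho_x(w)}{\rho_x(x)}:=\lim_{n\to\infty}\frac{K_n(w,w_{\rm in})}{K_n(x,w_{\rm in})}$$
exists and does not depend on the starting points. The $n$th ratio differs from it by a factor $e^{O(\theta^n/D)}$. Exchanging the two endpoints defines $\rho_x^\dagger$.

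By construction, $\mathcal L_x\rho_x$ is a multiple of $\rho_{f(x)}$, and this defines $\varphi_D$. Likewise $\mathcal L_x^\dagger\rho^\dagger_{f(x)}$ is a multiple of $\rho_x^\dagger$, and pairing with $\rho_x$ identifies the factor. Finally,
$$K_n(w_n,w_0)=K_n(w_n,x)\,\frac{\rho_x^\dagger(w_0)}{\rho_x^\dagger(x)}\,e^{O(\theta^n/D)}.$$
Integrating against $\rho_x(w_0)$ determines $K_n(w_n,x)/\rho_x^\dagger(x)$ and gives (13).

(b) Apply (9) to $K_n(w,x_{-n})/K_n(x,x_{-n})$. The differences of the coefficients are bounded with all derivatives, so they converge along a subsequence. The difference of the remainders is $O(D^N|w-x|)$. With Lemma 3 this gives (14). The argument for $\rho_x^\dagger$ is the same.

To identify the leading amplitude, take $y\in W^u_x$ with $|y-x|\le r'/C$. By (14) and Lemma 3,
$$\rho_x(y)=h_x(y)\det(2\pi DQ(y))^{-1/2}\,(1+O(D)),$$
where $h_x(y)=1+O(|y-x|)$ does not depend on $D$.

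We evaluate $\int\mathcal L(f(y),w)\rho_x(w)\,dw$. The normalized integrand is the limit law of the last interior point of bridges from $y_{-n}$ to $f(y)$. Their minimizer is the orbit of $y$, so by Lemma 4 the part outside $B_x'$ is relatively $O(e^{-c/D})$. Inside $B_x'$, the phase $s(w,f(y))+\Phi_x(w)$ vanishes at $y$ and is at least $c|w-y|^2$. Laplace's method thus applies uniformly, and replaces the integral by its Gaussian approximation at $y$, with relative error $O(D)$.

In this approximation a straight tube is pushed forward by $M(y)$ and convolved with the noise. Its mass per unit tangent volume is divided by $J(y)$. By (5), its normal covariance becomes $D$ times
$$\Pi_{f(y)}\big(M(y)Q(y)M(y)^\top+\Delta(y)\big)\Pi_{f(y)}=Q(f(y)).$$
Hence (12) yields
$$h_x(y)/J(y)=e^{\varphi_D(x)}\,h_{f(x)}(f(y))\,(1+O(D)).$$
At $y=x$ this is the first claim of (c). Letting $D\to0$ then gives $h_{f(x)}(f(y))=h_x(y)J(x)/J(y)$. Iterating backward identifies $h_x(y)$ with the product in (15), since $h_{x_{-k}}(y_{-k})\to1$. A Taylor expansion of (14) in $v$ proves (15), after decreasing $r'$.

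(c) Apply Lemma 6 and (11) to the gradient in $z$ of $\log K_n(x+z,x_{-n})$. Integrating in $z$ and letting $n\to\infty$ shows that $\log[\rho_x(x+z)/\rho_x(x)]$ is $\alpha$-Hölder in $x$, with constant $C/D$.

After decreasing $\alpha$, the functions $\log J$ and $\log\det Q$ are $\alpha$-Hölder on $\Omega$. For $Q$ this holds because $\Pi_x$ annihilates $E^u_x$: the $k$th term of its series is $O(\theta^{2k})$ and has a Hölder constant at most $C^{k+1}$. The formula
$$\varphi_D(x)=\log\int_{|z|\le r}\mathcal L(f(x),x+z)\,\rho_x(x+z)\,dz-\log\rho_{f(x)}(f(x))$$
now bounds the Hölder constant of $\psi=\varphi_D+\log J$ by $C/D$. Since also $\psi=O(D)$,
$$|\psi(x)-\psi(x')|\le C\min\big(D,\ |x-x'|^\alpha/D\big)\le C\sqrt D\,|x-x'|^{\alpha/4}.\qquad∎$$

By (13), any initial density, even a point mass, takes the shape (14) after $O(\log(1/D))$ steps. The tube follows the whole unstable manifold, and both its width and its height vary along it. In the example of sect. 2, $\rho_0(0,q)/\rho_0(0,0)\le Ce^{-cq^4/D}$, while the linearized theory gives 1.

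Now let $x$ lie on a cycle $p$ of period $n_p$. Then $\rho_x$ and $\rho_x^\dagger$ are the right and left ground states of the nonlinear operator $\mathcal L_{x_{n_p-1}}\cdots\mathcal L_{x_0}$, with eigenvalue $\lambda_p=\lambda_{n_p}(x)$. Applying (13) to high powers of this operator shows that $\lambda_p$ is simple, and that the rest of the spectrum has modulus at most $\theta^{n_p}\lambda_p$. The gap per time step is thus uniform in the noise and in the cycle.

We can now bound the error in the neighborhoods of [3,4]. Put $\nu_x=\rho_x\rho_x^\dagger$. By construction, it is the limit law of the midpoint of bridges from $x_{-n}$ to $x_n$. Define the nonlinear $1\sigma$ neighborhood and its linearized shape by
$$\mathcal M_x=\{w\in B_x':\ \rho_x(w)\ge e^{-1/2}\rho_x(x),\ \rho^\dagger_x(w)\ge e^{-1/2}\rho^\dagger_x(x)\},$$
$$\mathcal P_x=\{z:\ z\cdot\Phi_x''(x)z\le1,\ z\cdot(\Phi_x^\dagger)''(x)z\le1\}.$$

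**Corollary.** *Uniformly in $x\in\Omega$, the set $\mathcal M_x$ lies between the two sets $x+(1\pm C\sqrt D)\sqrt D\,\mathcal P_x$. The density $\nu_x$ is within $C\sqrt D$ in $L^1$ of the Gaussian with mean $x$ and covariance $D\,[\Phi_x''(x)+(\Phi_x^\dagger)''(x)]^{-1}$.*

*Proof.* By Lemma 3 and transversality, $(\Phi_x+\Phi_x^\dagger)(x+z)\ge c|z|^2$. By (14),
$$\log\frac{\rho_x(x+z)}{\rho_x(x)}=-\frac{\Phi_x(x+z)}D+O(|z|)=-\frac{z\cdot\Phi_x''(x)z}{2D}+O\Big(|z|+\frac{|z|^3}D\Big),$$
and likewise for $\rho_x^\dagger$. So $|z|\le C\sqrt D$ on $\mathcal M_x$, where the error is $O(\sqrt D)$. This gives the first claim. For the second, integrate the error against the majorant $Ce^{-c|z|^2/D}$ on $B_x'$. The mass of $\nu_x$ outside $B_x'$ is $O(e^{-c/D})$ by Lemma 4. ∎

The two Hessians have kernels $E^u_x$ and $E^s_x$. This covariance is therefore block diagonal in the splitting, and by (5) it is the one found in [4].

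## 4. Covering the non-wandering set

Assume now that $f$ is topologically mixing on $\Omega$, and that $\Omega$ is locally maximal. Fix a bounded open set $U\supset\Omega$, with closure in the domain of $f$, such that the only full orbits in $\overline U$ are those of $\Omega$. Take $r$ so small that $2r$ is less than $\mathrm{dist}(\Omega,\partial U)$ and less than an expansivity constant of $\Omega$. Constants may now depend on $U$.

Let $\mathcal L_U$ be the operator (6) with absorption outside $U$. Its kernel is continuous and positive on $\overline U\times\overline U$. By Jentzsch's theorem [20],
$$e^{\gamma n}\mathcal L_U^n(w',w)\to\rho_U(w')\rho_U^\dagger(w)$$
uniformly, with $\int\rho_U=\int\rho_U\rho_U^\dagger=1$. Here $\gamma$ is the escape rate and $\rho_U$ is the global ground state. The product $\nu_U=\rho_U\rho_U^\dagger$ is the density that gives time averages along surviving trajectories.

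For a Hölder function $\psi$ on $\Omega$, write $\psi_n(x)=\sum_{k<n}\psi(x_k)$ and let $P(\psi)$ be its pressure. Besides shadowing, we use three classical facts [17,21,22].

1. $P(\psi)=\lim n^{-1}\log\sum_{f^nx=x}e^{\psi_n(x)}$. The probability measures on these periodic points, with weights proportional to $e^{\psi_n}$, converge weakly to the unique equilibrium state of $\psi$.
2. If the segments $x_0,\dots,x_n$ of the points of $X\subset\Omega$ are pairwise $\epsilon$-separated, then $\sum_{x\in X}e^{\psi_n(x)}\le C_\epsilon e^{nP(\psi)}$. The constant comes from specification and bounded distortion, and depends on $\psi$ only through a bound on its Hölder norm.
3. $P$ is real analytic on each Hölder space, and its derivative is the equilibrium state.

Let $\mu_D$ be the equilibrium state of $\varphi_D$, and extend $\nu_x$ by zero. By fact 1,
$$P(\varphi_D)=\lim_{n\to\infty}\frac1n\log\sum_{f^nx=x}\lambda_n(x),\qquad\bar\nu:=\int\nu_x\,d\mu_D(x)=\lim_{n\to\infty}\frac{\sum_{f^nx=x}\lambda_n(x)\,\nu_x}{\sum_{f^nx=x}\lambda_n(x)}.\tag{16}$$
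The second limit is weak, and uses the continuity of $x\mapsto\nu_x$ shown in Step 2 below. Both expressions involve only the local eigenvalues and ground states of deterministic cycles.

**Theorem 3.** *For small $D$,*
$$0\le-\gamma-P(\varphi_D)\le Ce^{-c/D},\qquad\|\nu_U-\bar\nu\|_{L^1}\le Ce^{-c/D}.$$
*If $\Omega$ is an attractor, then also $\|\rho_U-\bar\nu\|_{L^1}\le Ce^{-c/D}$.*

*Proof.* **Step 1: a lower bound.** By expansivity, distinct fixed points of $f^n$ have disjoint corridors. With (13),
$$\operatorname{tr}\mathcal L_U^n\ge\sum_{f^nx=x}\int_{B_x}K_n(w,w)\,dw\ge e^{-C\theta^n/D}\sum_{f^nx=x}\lambda_n(x).$$
Letting $n\to\infty$ gives $-\gamma\ge P(\varphi_D)$.

**Step 2: one corridor.** For endpoints in the inner balls, (9) gives $K_n(w_n,w_0)\le CK_n(x_n,x_0)$, because $S_n\ge0=S_n(x_0,x_n)$. By (12),
$$\lambda_n(x)\,\rho_{x_n}(x_n)=\int K_n(x_n,w_0)\rho_x(w_0)\,dw_0\ge cD^{d/2}K_n(x_n,x_0)\,\rho_x(x).$$
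Here we restricted the integral to $|w_0-x|\le\sqrt D$, where $S_n$ and $\Phi_x$ are $O(D)$. Therefore
$$K_n(w_n,w_0)\le CD^{-d/2}\lambda_n(x).\tag{17}$$

Let $g$ be a function on $\mathbb R^d$ with $|g|\le1$ and Lipschitz constant at most 1. Put $G(x)=\int g\,\nu_x$ and $\bar g=\int g\,\bar\nu=\int G\,d\mu_D$. By Lemma 6 and (11), $G$ has bounded Hölder norm. A longer bridge, conditioned on its positions at times $0$ and $n$, is a bridge on that interval. So Lemma 6 also gives
$$|\langle g(w_k)\rangle-G(x_k)|\le C(\theta^k+\theta^{n-k}).$$

A density $e^{-V/D}$ on a convex set with $V''\ge\kappa$ satisfies $\langle e^{F-\langle F\rangle}\rangle\le e^{D\,\mathrm{Lip}(F)^2/(2\kappa)}$ for Lipschitz $F$ [23]. The sum $\sum_{k<n}g(w_k)$ has Lipschitz constant at most $\sqrt n$. Hence, for $|\beta|\le1$,
$$\big\langle e^{\beta\sum_{k<n}g(w_k)}\big\rangle\le C\,e^{\beta G_n(x)+C\beta^2n}.\tag{18}$$

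**Step 3: all paths.** Let $\mathcal A$ be the operator on $L^1(U)$ with kernel $\mathcal L(w',w)e^{\beta g(w)}$. Split it as $\mathcal A_0+\mathcal A_1$, where $\mathcal A_0$ keeps the steps with $|w'-f(w)|\le\delta$. For fixed $\delta>0$, the Gaussian tail gives $\|\mathcal A_1\|\le Ce^{-c/D}$.

For $\delta$ small and $m$ large, the midpoint of any $\delta$-pseudo-orbit of length $2m$ in $\overline U$ is as close to $\Omega$ as we wish. Otherwise a limit would produce a full orbit in $\overline U$ outside $\Omega$. By shadowing, we can thus fix $\delta$ and $m$ so that every $\delta$-pseudo-orbit in $U$, apart from its first and last $m$ steps, stays within $r'/2$ of an orbit in $\Omega$.

Let $X_n\subset\Omega$ be a maximal set whose segments $x_0,\dots,x_n$ are $r'/2$-separated. The middle part of each path contributing to $\mathcal A_0^{n+2m}$ stays within $r'$ of one of these segments. The remaining $2m$ steps contribute a bounded factor. Sum (17) times (18) over $X_n$ and use fact 2:
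$$\|\mathcal A_0^{n}\|\le CD^{-d/2}\exp\big(n[P(\varphi_D+\beta G)+C\beta^2]\big),\qquad n\ge0.$$
By Theorem 2(c) and fact 3, $P(\varphi_D+\beta G)\le P(\varphi_D)+\beta\bar g+C\beta^2$ for $|\beta|\le\beta_0$, where $\beta_0>0$ does not depend on $D$ or $g$.

If $\|\mathcal A_0^n\|\le b\,t^n$ for all $n\ge0$, then expanding $(\mathcal A_0+\mathcal A_1)^n$ gives $\|\mathcal A^n\|\le b\,(t+b\|\mathcal A_1\|)^n$. Here $b=CD^{-d/2}$, so $b\|\mathcal A_1\|$ is still exponentially small. We obtain
$$\frac1n\log\|\mathcal A^n\|\le P(\varphi_D)+\beta\bar g+C\Big(\beta^2+e^{-c/D}+\frac{\log(1/D)}n\Big).\tag{19}$$
Taking $\beta=0$ and $n\to\infty$ completes the estimate of $\gamma$.

**Step 4: averages.** Start a trajectory with density $\rho_U$ and condition it to survive $n$ steps, an event of probability $e^{-\gamma n}$. Let $\hat g_n$ be the conditional expectation of $n^{-1}\sum_{k<n}g(w_k)$. Jensen's inequality gives $\|\mathcal A^n\|\ge e^{n(-\gamma+\beta\hat g_n)}$. By (19) and Step 1,
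$$\beta(\hat g_n-\bar g)\le C\Big(\beta^2+e^{-c/D}+\frac{\log(1/D)}n\Big).$$
Choose $\beta=\pm e^{-c/(2D)}$. For all $n\ge e^{c/D}$,
$$|\hat g_n-\bar g|\le C\log(1/D)\,e^{-c/(2D)}.\tag{20}$$
As $n\to\infty$, $\hat g_n\to\int g\,\nu_U$. So $\int g\,(\nu_U-\bar\nu)$ is exponentially small, uniformly in $g$.

If $\Omega$ is an attractor, it has a trapping neighborhood inside $U$. Leaving it requires a noise kick of fixed size. Decreasing $c$ in (19) and (20) if necessary, we thus have $\gamma\le Ce^{-2c/D}$. The law of $w_k$ given survival to time $k$ is $\rho_U$, and conditioning further on survival to time $n$ changes it by $O(n\gamma)$ in $L^1$. Hence $\hat g_n=\int g\,\rho_U+O(n\gamma)$. Taking $n=\lceil e^{c/D}\rceil$ in (20) shows that $\int g\,(\rho_U-\bar\nu)$ is exponentially small too.

**Step 5: the $L^1$ norm.** Let $p$ be $\nu_x$, $\nu_U$, or, for an attractor, $\rho_U$. Since $|\nabla\log\mathcal L|\le C/D$ in both variables, the eigenfunction equations give $|\nabla\log p|\le C/D$ inside the domain of $p$.

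The mass of $p$ within $r/2$ of the boundary of its domain is $O(e^{-c/D})$. For $\nu_x$ this is Lemma 4. For the others it follows from Step 4 with $g=\min(1,\mathrm{dist}(\cdot,\operatorname{supp}\bar\nu))$. Cutting $p$ off smoothly in this boundary layer gives a function whose gradient has $L^1$ norm at most $C/D$. So, for a smooth mollifier $\eta_t$ of width $t\le1$,
$$\|p-p*\eta_t\|_{L^1}\le Ct/D+Ce^{-c/D}.$$
By averaging, the same holds for $\bar\nu$.

Mollifying a function bounded by 1 makes it $C/t$-Lipschitz. Step 4 therefore gives $\|(\nu_U-\bar\nu)*\eta_t\|_{L^1}\le Ce^{-c/D}/t$, and likewise for $\rho_U$. The choice $t=e^{-c/(2D)}$ finishes the proof. ∎

Theorem 3 establishes a nonlinear form of the superposition proposed in [4]. The Gaussians are replaced by the densities $\nu_x$, and the fitted coefficients by the weights in (16). By the Corollary, putting the Gaussians back costs $O(\sqrt D)$ in $L^1$. By Theorem 2(c), letting $D\to0$ recovers the known weak limit, the equilibrium state of $-\log J$ [9,10].

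## 5. Summary

Along a hyperbolic orbit, the action of a noisy path is convex with a constant independent of the length of the path. We used this to follow arbitrary densities under the nonlinear Fokker–Planck operator for all times. They converge, at an exponential rate independent of the noise, to tubes around the unstable manifold forward in time and the stable manifold backward in time. The tubes have pointwise expansions to all orders, uniformly over all cycles.

The linearized neighborhoods of [3,4] are correct up to a relative error $O(\sqrt D)$. Their nonlinear counterparts, weighted by the local eigenvalues, reproduce the global escape rate and density up to $O(e^{-c/D})$.

Smoothness and uniform hyperbolicity are used throughout, so the piecewise linear Lozi map of [3,4] is not covered. We also make no claim about the smallest number of neighborhoods needed for a partition.
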